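# Sharp bounds on spin and particle conductances in a quantum point contact: a Fermi liquid can exceed 1/h in a single mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive Fermi gas flowing through a single-mode quantum point contact shows particle conductances up to $4/h$ in its normal phase. This has been read as evidence against fermionic quasiparticles, which were thought to carry at most $1/h$ per mode. We show that they obey no such limit, and we find the limits that they do obey. We use the linearised Boltzmann equation with s-wave collisions, to all orders in the collision rate. At any temperature the spin conductance is at most the ballistic value. The particle conductance of an open mode is at most $(1+\mathcal N)/h$, where $\mathcal N$ is the mean number of collisions in one traversal, and this bound is sharp. In the degenerate limit, collisions can only raise the particle conductance. The first plateau then takes every height between $1/h$ and $M/h$, where $M$ is the number of modes feeding the contact, with no pairing of any kind.

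---

The conductance of a quantum point contact is often used to identify the carriers of a current. Krinner et al. [1] measured the particle and spin conductances, $G_N$ and $G_\sigma$, of such a contact in a lithium gas with tunable attraction. As the attraction grew, $G_\sigma$ fell and the first plateau of $G_N$ rose from $1/h$ to about $4/h$, before the expected superfluid transition. They argued from the Heisenberg and Pauli principles that fermionic quasiparticles cannot exceed $1/h$ per mode, so that the data challenge a Fermi-liquid description. The argument agrees with the quantisation found for interacting wires between non-interacting leads [2].

The explanations that followed assign the excess current to pairs. They invoke Andreev reflection of many modes at a superfluid island [3], superfluid fluctuations [4], or bosonic molecules [5].

Work on wide electronic contacts suggests another possibility. Nagaev and Ayvazyan showed, to first order, that collisions between particles of opposite momenta raise the Sharvin conductance [6]. Guo et al. found conduction above the ballistic value in viscous flow [7]. Stern et al. showed that collisions can remove the Landauer–Sharvin resistance by emptying modes that are about to close [8]. The mechanism studied here is the one identified in [6,8]. Those calculations treat a continuum of modes, either perturbatively or with a relaxation-time model. The inter-subband model of [9] gives raised plateaux only beyond linear response.

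In this article we treat quantised modes, down to a single one, with the two-body collision integral and at any collision rate. We obtain general bounds on both conductances, the strong-collision limit, and an exactly solvable family that saturates the particle bounds. The kinetic equation and its degenerate limit define our model. Everything else is derived in Materials and Methods.

## System

### Contact

The contact occupies $-L\le y\le L$ between two ideal reservoirs and is adiabatic [10]. The threshold $E_n(y)$ of transverse mode $n$ is the same at both ends and rises monotonically towards the centre.

An atom of energy $\varepsilon$ that reaches $y=0$ is transmitted with probability $\mathcal T_n(\varepsilon)$, and is otherwise reflected in the same mode. If it turns back earlier, we continue its trajectory to $y=0$ without collisions and set $\mathcal T_n(\varepsilon)=0$.

Let $f$ be the Fermi function and $\langle A_n\rangle=\int d\varepsilon\,(-f')A_n(\varepsilon)$, taken over $\varepsilon>E_n(\pm L)$. The ballistic conductance $G_0$ and the number $M$ of modes at the ends are

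$$hG_0=\sum_n\langle \mathcal T_n\rangle,\qquad M=\sum_n\langle 1\rangle .$$

The deviation from equilibrium is $(-f')(\varphi+\psi)$ for spin $\uparrow$ and $(-f')(\varphi-\psi)$ for spin $\downarrow$. A superscript $\pm$ gives the direction of motion. For unit biases, $\varphi^+=\psi^+=1$ at $y=-L$ and $\varphi^-=\psi^-=0$ at $y=L$. With the normalisation of [1],

$$hG_N=\sum_n\langle\varphi_n^+-\varphi_n^-\rangle,\qquad hG_\sigma=\sum_n\langle\psi_n^+-\psi_n^-\rangle. \tag{1}$$

### Collisions

Let $dW$ be the equilibrium rate per unit length of collisions $1\!\uparrow,2\!\downarrow\;\to\;3\!\uparrow,4\!\downarrow$, including Pauli factors. Put $d\rho_y=h\,dW/4k_BT$. This measure is invariant under $(12)\leftrightarrow(34)$ and under reversal of all momenta. For s-wave scattering it is also invariant under $1\leftrightarrow2$ and $3\leftrightarrow4$ separately.

The linearised Boltzmann equation states that, for every test function $\chi$,

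$$\sum_{n,\pm}\langle \chi_n^\pm(\pm\partial_y\varphi_n^\pm)\rangle=-Q_y(\chi,\varphi),\qquad Q_y(\chi,\varphi)=\int d\rho_y\,D\chi\,D\varphi . \tag{2}$$

The same equation holds for $\psi$, with a form $Q^\sigma_y$ built from $D^\sigma$:

$$D\varphi=\varphi_1+\varphi_2-\varphi_3-\varphi_4,\qquad D^\sigma\psi=\psi_1-\psi_2-\psi_3+\psi_4. \tag{3}$$

We abbreviate $Q(\varphi,\varphi)$ to $Q(\varphi)$. The quasiparticle lifetime $\tau$ and the number of collisions per traversal satisfy

$$\int d\rho_y\,A_1=\frac14\sum_{n,\pm}\Big\langle\frac{A_n^\pm}{v\tau}\Big\rangle,\qquad \mathcal N_n(\varepsilon)=\int_{-L}^{L}\frac{dy}{v\tau}, \tag{4}$$

where $v$ is the speed along $y$. We assume that $\mathcal N_n(\varepsilon)$ is bounded. Where the golden rule violates this, the collisions responsible are cut off symmetrically, and the bounds hold for every such cutoff. The steady state then exists and is unique.

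### Degenerate limit

Suppose that $k_BT$ is small compared with the Fermi energies and mode spacings, and that $\mathcal T_n$ is constant on this scale. Then $M$ is an integer and $\langle A\rangle=\int w(x)A\,dx$, with $x=(\varepsilon-\mu)/k_BT$ and $w=1/[4\cosh^2(x/2)]$.

For generic Fermi momenta, the conservation laws leave two kinds of collision.

- In an *exchange*, the atoms keep or swap their orbital states. Then $D\varphi=0$, so only spin transport is affected.
- In a *pair transfer*, two counter-propagating atoms of mode $n$ move together to mode $m$.

The golden rule gives

$$Q_y(\varphi)=\sum_{n<m}\int d\rho_{nm}\,\big[\varphi_n^+(x_1)+\varphi_n^-(x_2)-\varphi_m^+(x_3)-\varphi_m^-(x_4)\big]^2,\qquad d\rho_{nm}=\frac{U_{nm}^2k_BT}{\pi\hbar^3v_nv_m}\,F\,ds\,dz . \tag{5}$$

Here $v_n(y)$ is the Fermi velocity, $x_{1,2}=s\pm v_nz$, $x_{3,4}=s\pm v_mz$ and $F=\prod_{j=1}^4w(x_j)^{1/2}$. The coupling is $U_{nm}=(4\pi\hbar^2a/m_a)\int\xi_n^2\xi_m^2\,d^2r$, with scattering length $a$, atomic mass $m_a$ and transverse wave functions $\xi_n$. A term is present only where both modes are open.

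We write $\gamma_{nm}(y)=\int d\rho_{nm}$ for the transfer rate per unit length. When a cutoff is needed, we keep the transfers with all $|x_j|\le X$, where $X$ is arbitrarily large.

## Spin transport

For s-wave scattering, the cross terms in $Q^\sigma$ are odd under $3\leftrightarrow4$ and vanish. Hence

$$Q_y^\sigma(\chi,\psi)=2\int d\rho_y\,(\chi_1-\chi_2)(\psi_1-\psi_2). \tag{6}$$

Collisions therefore only average the spin potential between states. They cannot push it outside the range set by the reservoirs.

**Result 1.** *At any temperature and collision rate, $0\le\psi\le1$ and*

$$G_\sigma\le G_0. \tag{7}$$

*In the degenerate limit, suppose that only mode 1 is open along a neck containing $y=0$. Then*

$$\frac1{hG_\sigma}\ge\frac1{\mathcal T_1}+\int_{\rm neck}\gamma_{11}\,dy,\qquad \gamma_{11}=\frac{U_{11}^2k_BT}{2\pi\hbar^3v_1^3}. \tag{8}$$

The Heisenberg–Pauli limit is thus correct for spin. Visuri et al. added wire and contact resistances in series for a wire between non-interacting leads [11]. Equation (8) shows that no collisions in the funnels on either side can bring the spin resistance below this sum.

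## Particle transport

### Bounds at any temperature

The particle channel has no analogue of (6). The wave-packet argument of [1] assumes that the chemical potentials of right and left movers in the neck differ by at most the bias. Collisions in the funnels can make this difference larger, with all occupations still between zero and one. The following bounds take its place.

**Result 2.** *At any temperature and collision rate,*

$$hG_N\le\sum_n\langle\mathcal T_n+\mathcal T_n^2\,\mathcal N_n\rangle, \tag{9}$$

$$G_N\le G_\infty,\qquad \frac1{hG_\infty}=\frac1M+\Big[\sum_n\Big\langle\frac{\mathcal T_n}{1-\mathcal T_n}\Big\rangle\Big]^{-1}. \tag{10}$$

*If all collision rates are multiplied by $\lambda$, then*

$$G_N+G_\sigma\le2G_0+O(\lambda^2). \tag{11}$$

The last term of (10) is zero when the sum diverges, as it does for a fully open mode. The term $1/M$ is the mode-counting form of Raichev's bound on a boundary conductance [12].

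By (9), each collision in a traversal adds at most one conductance quantum. By (11), for rare collisions the particle excess never exceeds the spin deficit.

### A resistor network

In the degenerate limit, consider a network with one node for each mode on each side of the contact. In units of $1/h$, its links are as follows.

- Each node is joined to its reservoir by a conductance $2$.
- Nodes $n$ and $m$ on the same side are joined by $K_{nm}=4\int\gamma_{nm}\,dy$, integrated over that side.
- The two nodes of mode $n$ are joined by a resistance $r_n=(1-\mathcal T_n)/\mathcal T_n$.

Let $G_{\rm net}$ be its conductance.

**Result 3.** *In the degenerate limit, at every collision rate,*

$$G_\sigma\le G_0\le G_N\le G_{\rm net}\le G_\infty. \tag{12}$$

*(a) $G_N>G_0$ whenever pair transfer couples two modes of different transmission.*

*(b) $G_N=G_{\rm net}$ exactly, with no cutoff, if all open modes at each $y$ have the same velocity.*

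*(c) Suppose that, on an interval next to each reservoir, all $M$ modes are open, with $v_n$ and $|U_{1n}|$ bounded above and away from zero. Multiply all rates by $\lambda$, for instance by stretching the contact. For large $\Lambda=\min(\lambda,e^{(X-1)/2})$,*

$$0\le h(G_\infty-G_N)\le C\,\Lambda^{-3/10}\sqrt{\ln\Lambda}, \tag{13}$$

*where $C$ is independent of $\lambda$ and $X$. Every value strictly between $G_0$ and $G_\infty$ is attained.*

Case (b) describes a multiplet of modes whose splitting is large compared with $k_BT$ and small compared with the Fermi energy, as in weakly coupled tubes. The reflected modes must close over a distance short compared with the mean free path. Case (c) needs no relation between the velocities.

### Conductances in the single-mode regime

Let only mode 1 be transmitted, with probability $\mathcal T$. Let $\mathcal N=\sum_{m>1}\int_{-L}^L\gamma_{1m}\,dy$ be its mean number of pair transfers per traversal. Result 3 gives

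$$\mathcal T\le hG_N\le\Big[\frac{1-\mathcal T}{\mathcal T}+\frac1{g_*}\Big]^{-1},\qquad g_*=1+\frac{(M-1)\,\mathcal N}{M-1+\mathcal N}. \tag{14}$$

The upper bound is an equality in case (b) when all $K_{1m}$ are equal. This has four consequences.

1. **The conductance quantum is exceeded.** For $\mathcal T=1$, $M=7$ and $\mathcal N=6$, the exact result is $G_N=4/h$. As $M\to\infty$ it becomes $(1+\mathcal N)/h$, so (9) is sharp for every $\mathcal N$.

2. **The plateau survives.** The form $Q_y$ vanishes wherever only one mode is open. For any funnels, $G_N$ is therefore exactly independent of the length and depth of a reflectionless neck. The funnels set the plateau height, which is not universal. Lengthening the neck sends $G_\sigma$ to zero, by (8), and leaves $G_N$ unchanged.

3. **No strong correlations are needed.** At fixed $M$, the quasiparticle width is of order $(U/\hbar v)^2k_BT$, while $\mathcal N$ grows with the funnel length. Any plateau height below $M/h$ can be reached at arbitrarily weak coupling.

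4. **The two Landauer formulas are the optimal bounds.** Over all contacts with a given $\mathcal T$,
$$\mathcal T\le hG_N\le\frac{\mathcal T}{1-\mathcal T}.$$
The left side is the usual two-terminal formula, and the right side is Landauer's original one [13]. Neither can be improved.

## Discussion

A raised single-mode plateau, together with a reduced spin conductance, does not by itself exclude fermionic quasiparticles. Both occur in a weakly interacting normal gas. Reflected modes feed the neck two atoms at a time, as in the Andreev picture of [3], but no condensate is needed. There is no conflict with [2], because $\mathcal N\propto T$ vanishes at zero temperature for a contact of fixed length.

The bounds supply tests to replace the comparison with $1/h$. A violation of (7), (9) or (10) would exclude the kinetic description used here. In particular, a thin barrier with $\mathcal T=1/2$ limits a single mode to $G_N\le1/h$ at any collision rate. The collisional excess also has its own signature. For rare collisions it equals $\mathcal T^2\mathcal N/h\propto a^2T$, so it is even in $a$ and grows on heating.

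For the experiment, (9) says that $4/h$ requires $\mathcal N\ge3$. With $T=62$ nK and $\mu=h\times8.5$ kHz [3], an atom crosses a confined region of $60\ \mu$m in about $1.8$ ms. Three collisions in that time correspond to $\hbar/\tau\approx0.2\,k_BT$, which is compatible with well-defined quasiparticles.

This is only a necessary condition. We do not claim that collisions account for the measured height. The experiment has $k_F|a|\sim1$, its outer modes are thermally mixed, and pairs may well contribute. Result 3 also takes the degenerate limit before the strong-collision limit. At fixed $T/T_F$, heat conduction adds a resistance at very high collision rates [14]. Equation (7) and Result 2 do not use the degenerate limit.

## Materials and Methods

### Existence of the steady state

Let $B$ map $\varphi$ to $D\varphi\in L^2(dy\,d\rho_y)$, and let $\mathcal N_{\max}=\sup\mathcal N_n(\varepsilon)$. By (4),

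$$\|B\varphi\|^2\le4\mathcal N_{\max}\sum_{n,\pm}\big\langle\sup_y|\varphi_n^\pm|^2\big\rangle .$$

By duality, the source $q=B^*\zeta$ obeys $\sum\langle(\int|q|\,dy)^2\rangle\le4\mathcal N_{\max}\|\zeta\|^2$.

Let $Rq$ solve $\pm\partial_y\varphi^\pm=q^\pm$, with the scattering rule at $y=0$ and zero inflow. It is an integral of $q$ along trajectories, so $A=BRB^*$ is bounded.

The scalar product of $\zeta$ with $A\zeta$ is half the outgoing flux of $(Rq)^2$ plus half its loss at the barrier. The loss is non-negative by convexity, because the barrier replaces the two incoming values by doubly stochastic averages. Hence $1+\lambda A$ is invertible for all $\lambda\ge0$.

If $\varphi^0$ is the ballistic solution, the kinetic equation is equivalent to

$$B\varphi=(1+\lambda A)^{-1}B\varphi^0,\qquad\varphi=\varphi^0-\lambda RB^*B\varphi .$$

The solution is therefore unique and analytic in $\lambda\ge0$. The same proof applies to $\psi$.

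### Three identities

We separate even and odd parts, as is standard in transport theory [15]. Write $\varphi^\pm=u\pm i/2$, $(a,b)=\sum_n\langle a_nb_n\rangle$ and $P_y(b,i)=Q_y(\pm b/2,\pm i/2)$. Momentum reversal removes the mixed terms in $Q$, so (2) becomes

$$(a,\partial_yi)=-Q_y(a,u),\qquad(b,\partial_yu)=-P_y(b,i). \tag{15}$$

The current $g=hG_N=(1,i)$ is independent of $y$. The function $i$ is continuous at $y=0$, and

$$u(-L)=1-\tfrac12i(-L),\qquad u(L)=\tfrac12i(L),\qquad u(0^-)-u(0^+)=r\,i(0). \tag{16}$$

Where $\mathcal T=0$, the last condition is replaced by $i(0)=0$.

The ballistic solution has $i^0=\mathcal T$, with $u^0=1-\mathcal T/2$ on the left and $u^0=\mathcal T/2$ on the right. Define

$$S(b,i)=\tfrac12(b,i)_{-L}+\tfrac12(b,i)_{L}+(rb,i)_0,$$

where the last term runs over states with $\mathcal T>0$. Then $S(i^0,i^0)=g_0\equiv hG_0$.

Integrate the $y$-derivatives of $(u,i)$, $(u^0,i)$ and $(u,i^0)$ over both sides, using (15) and (16). This gives

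$$g=S(i,i)+\int dy\,[Q(u)+P(i)], \tag{17}$$

$$g=S(i^0,i)+\int dy\,Q(u^0,u), \tag{18}$$

$$g_0=S(i^0,i)+\int dy\,P(i^0,i). \tag{19}$$

These identities also hold in the spin channel.

### Collision rates in the degenerate limit

The golden rule reads

$$dW=\frac{2\pi}{\hbar}\,U^2\,\frac{d^4k}{(2\pi)^3}\,\delta(k_1+k_2-k_3-k_4)\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,f_1f_2(1-f_3)(1-f_4).$$

On the energy shell, the product of Fermi factors equals $F$. A counter-propagating pair has energy $E=2k_BTs$ above $2\mu$ and wave number $K=2k_BTz/\hbar$. Also $dk_1dk_2=dE\,dK/2\hbar v_n$. Each ordering of the four states therefore contributes

$$dW=\frac{U_{nm}^2(k_BT)^2}{4\pi^2\hbar^4v_nv_m}\,F\,ds\,dz .$$

There are eight orderings for $n\ne m$, which gives (5).

For $n=m$ there are four orderings, and $F\,ds\,dz=w(x_1)w(x_2)\,dx_1dx_2/2v_n$. By (6), counter-propagating exchange in mode 1 contributes

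$$\gamma_{11}\iint w(x)w(x')\,[\psi_1^+(x)-\psi_1^-(x')]^2\,dx\,dx' \tag{20}$$

to $Q^\sigma$. This term needs no cutoff.

With the cutoff $X$, the transfer rate per unit length of any state is at most a constant times $\sum_m1/[v_nv_m\max(v_n,v_m)]$. This is integrable when the modes close at distinct simple turning points, so the number of transfers per traversal is bounded.

We also need an estimate that is uniform in $X$. For $x_1\ge0$,

$$F\le2w(x_1)\min(1,e^{-x_2})\min(1,e^{x_1+x_2}).$$

At fixed $x_1$ we have $|dz|=dx_2/2v_n$. Integrating, and using the symmetry under $x_j\to-x_j$, gives

$$\int dz\,F\le(2+|x_1|)\,w(x_1)/v_n. \tag{21}$$

The other three energies obey the same bound, each with the velocity of its own mode.

### Proof of Result 1

Test the spin equation with $\chi=\max(\psi-1,0)$ and integrate over $y$. The inflow of $\chi$ is zero. The streaming side is therefore half the outflow of $\chi^2$ plus half its loss at the barrier, and it is non-negative by convexity.

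By (6), the collision side is non-positive, because $(\chi_1-\chi_2)(\psi_1-\psi_2)\ge0$. Both sides must vanish. Hence, for almost every collision, $\chi_1>0$ implies $\psi_2=\psi_1$.

The collision term acting on state 1 is an integral of $\psi_1-\psi_2$, so it vanishes wherever $\chi>0$. Thus $\partial_y\chi=0$ on each side. Since $\chi$ is zero on entering the contact, and the barrier takes averages, $\chi\equiv0$. Applying the same argument to $1-\psi$ gives $\psi\ge0$. Then

$$hG_\sigma=\sum_n\langle\mathcal T_n[\psi_n^+(0^-)-\psi_n^-(0^+)]\rangle\le hG_0 .$$

In the neck, exchange between co-moving atoms conserves each of $\langle\psi_1^\pm\rangle$. Equation (20) then gives $\partial_y\langle\psi_1^\pm\rangle=-\gamma_{11}hG_\sigma$. So $\langle\psi_1^+\rangle$ at the left end of the neck exceeds $\langle\psi_1^-\rangle$ at the right end by

$$hG_\sigma\Big(\frac1{\mathcal T_1}+\int_{\rm neck}\gamma_{11}\,dy\Big).$$

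This difference is at most 1, which proves (8).

### Proof of Result 2

Apply the Cauchy–Schwarz inequality to (18) and use (17). This gives $g^2\le g\,[g_0+\int Q(u^0)\,dy]$.

On each side $Du^0=\mp D\mathcal T/2$. Since $\mathcal T\ge0$,

$$(D\mathcal T)^2\le(\mathcal T_1+\mathcal T_2)^2+(\mathcal T_3+\mathcal T_4)^2\le2\sum_{j=1}^4\mathcal T_j^2,$$

where the subscripts label the colliding states. By (4), $Q_y(u^0)\le\sum_n\langle\mathcal T_n^2/v\tau\rangle$, which proves (9).

Next, Cauchy–Schwarz gives $(i,i)\ge g^2/M$ at each end and $(ri,i)_0\ge g^2/\sum_n\langle1/r_n\rangle$. Inserting these in $g\ge S(i,i)$ proves (10).

Finally, subtracting (19) from (18) gives, to first order in the rates,

$$g-g_0=\int dy\,[Q(u^0)-P(i^0)]=\int dy\,Q(\alpha,\beta). \tag{22}$$

Here $\alpha$ equals $\mathcal T$ on left movers and zero on right movers, and $\beta$ is its time reverse. Since $\alpha\beta=0$, the symmetries of $\rho$ give

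$$Q(\alpha,\beta)=4\int d\rho\,\alpha_1(\beta_2-\beta_3-\beta_4),\qquad Q^\sigma(\alpha,\beta)=4\int d\rho\,\alpha_1(-\beta_2-\beta_3+\beta_4).$$

The sum is $-8\int d\rho\,\alpha_1\beta_3\le0$. Analyticity in $\lambda$ then gives (11).

### Proof of Result 3: bounds and exact solution

A pair transfer moves one right mover and one left mover together. Hence $P(b,\cdot)=0$ for every energy-independent $b_n$. By (15), each mean potential $\bar u_n=\langle u_n\rangle$ is exactly constant on each side.

*Lower bound and (a).* Equation (19) reduces to $g_0=S(i^0,i)$. Cauchy–Schwarz gives $S(i,i)\ge g_0$, so $g\ge g_0$ by (17).

Equality requires $Q(u)=P(i)=0$. The solution is then ballistic and $Q(u^0)=0$. This is impossible if two modes of different transmission are coupled.

*Upper bound.* Let $I_n=\langle i_n\rangle$. On each side define

$$J_{nm}=2\int dy\int d\rho_{nm}\,D_{nm}u,\qquad D_{nm}u=u_n(x_1)+u_n(x_2)-u_m(x_3)-u_m(x_4).$$

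Take $a$ in (15) equal to 1 on mode $n$ and 0 elsewhere. This shows that $I_n$ decreases by $\sum_mJ_{nm}$ across that side. The numbers $I_n(\pm L)$, $I_n(0)$ and $J_{nm}$ therefore form a flow through the network, of total strength $g$.

Cauchy–Schwarz gives $\langle i_n^2\rangle\ge I_n^2$ and $\int dy\int d\rho_{nm}(D_{nm}u)^2\ge J_{nm}^2/K_{nm}$. By (17), $g$ is at least the power that this flow dissipates in the network.

Thomson's principle states that, among flows of given strength, the Kirchhoff flow dissipates least [16]. Hence $g\ge g^2/(hG_{\rm net})$, that is, $G_N\le G_{\rm net}$. Shorting all nodes on each side can only raise the conductance, so $G_{\rm net}\le G_\infty$.

*Part (b).* For equal velocities, $x_3=x_1$, $x_4=x_2$ and $d\rho_{nm}=\gamma_{nm}w(x_1)w(x_2)\,dx_1dx_2$. For energy-independent $u$ and $i$, equation (15) becomes

$$\partial_yu_n=0,\qquad\partial_yi_n=-4\sum_m\gamma_{nm}(u_n-u_m).$$

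Both right-hand sides are energy independent, so the ansatz is consistent. With (16), these are Kirchhoff's equations for the network. Uniqueness gives $G_N=G_{\rm net}$.

*Equation (14).* On each side, short the reflected nodes together and put $\kappa=\sum_{m>1}K_{1m}$. The conductance from the reservoir to node 1 is then at most

$$c(\kappa)=2+\Big[\frac1\kappa+\frac1{2(M-1)}\Big]^{-1}.$$

The two values of $\kappa$ average to $2\mathcal N$, and $1/c$ is convex. The two sides in series therefore have resistance at least $2/c(2\mathcal N)=1/g_*$. If all $K_{1m}$ are equal, the reflected nodes are already at a common potential, and every step is an equality.

### Proof of Result 3: strong collisions

We show that the potentials $\bar u_n$ on one side become equal. Choose units in which the interval of hypothesis (c) has length 1 and $v_n\le1$ on it. Below, $Q$ and $P$ include the factor $\lambda$, and $C$ denotes constants independent of $\lambda$ and $X$.

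By (10), (16) and (17), $\int Q(u)\,dy\le M$, $\int P(i)\,dy\le M$ and $(u,u)_{-L}\le C$. There is therefore a point $y_*\in[-L,-L+\Lambda/\lambda]$ with $Q_{y_*}(u)\le M\lambda/\Lambda$. At that point, for every $m>1$,

$$\int_{|x_j|\le X}ds\,dz\,F\,(D_{1m}u)^2\le C/\Lambda .$$

Set $s_0=2\ln\Lambda$ and $\delta=\Lambda^{-2/5}$. Let $\vartheta(s,z)=w(s)/2\delta$ on the rectangle $|s|\le s_0$, $|z|\le\delta$, and zero elsewhere. The rectangle lies inside the cutoff.

Since $w(s+t)\ge e^{-|t|}w(s)$, we have $F\ge e^{-2}w(s)^2$ on it. Hence $\int\vartheta^2/F\,ds\,dz\le e^2s_0/\delta$, and Cauchy–Schwarz gives

$$\Big|\int ds\,dz\,\vartheta\,D_{1m}u\Big|\le C\eta,\qquad\eta=\Lambda^{-3/10}\sqrt{\ln\Lambda}. \tag{23}$$

Define $e_n(x)$ by $(1+e_n)w(x)=\int dz\,\vartheta(x-v_nz,z)$, with $v_n$ evaluated at $y_*$. The integral in (23) equals

$$2(\bar u_1-\bar u_m)+2\langle e_1u_1\rangle-2\langle e_mu_m\rangle .$$

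Because $\vartheta$ is even in $z$ and $|w''|\le w$, we have $|e_n|\le C\delta^2$ for $|x|\le s_0-1$. Elsewhere $|e_n|\le C$. Therefore

$$\langle(2+|x|)e_n^2\rangle\le C(\delta^4+s_0e^{-s_0})\le C\Lambda^{-8/5}.$$

At $y=-L$ this gives $|\langle e_nu_n\rangle|\le C\Lambda^{-4/5}$.

Now hold $e_n$ fixed and regard it as a test function supported on mode $n$. By (15), $\partial_y\langle e_nu_n\rangle=-P_y(e_n,i)$. By (21), $P_y(e_n)\le C\lambda\Lambda^{-8/5}$ on the interval. Between $-L$ and $y_*$, the quantity $\langle e_nu_n\rangle$ therefore changes by at most

$$\Big(\frac\Lambda\lambda\cdot C\lambda\Lambda^{-8/5}\Big)^{1/2}M^{1/2}\le C\Lambda^{-3/10}.$$

Combining this with (23) gives $|\bar u_1-\bar u_m|\le C\eta$. The same argument applies on the right side.

Let $V$ be the difference between the left and right values of $\bar u_1$. Averaging the first two conditions in (16) and summing over modes gives $g/M=1-V+O(\eta)$.

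If some $\mathcal T_n=1$, the third condition gives $V=O(\eta)$. Otherwise it gives $g=V\sum_n1/r_n+O(\eta)$. In both cases $g=hG_\infty+O(\eta)$, which together with (10) proves (13).

For fixed large $X$, the conductance is continuous in $\lambda$ and equals $G_0$ at $\lambda=0$. It therefore takes every intermediate value.
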